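# Phase Boundary and Relaxation Time of the Spin-Reversal Transition in the Planar Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spin-reversal transition driven by a field pulse of strength $h$ and width $\Delta$ exists in the two-dimensional kinetic Ising model at every temperature below the critical one. The pulses after which the system quickly regains its original phase, and those after which it quickly reaches the opposite phase, form two open regions separated by a critical set. In weak fields the whole critical set obeys $h\ln\Delta\to w^2/(24\beta m^*)$, where $w$ is the surface free energy of the unit Wulff droplet and $m^*$ is the spontaneous magnetization. A window of side $L$ equilibrates in time polylogarithmic in $L$ off the critical set, and needs time at least $L/(\ln L)^2$ on it. The relaxation time diverges at least as the inverse distance to this set. We do not prove that the set is a single curve.

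## 1. Introduction

The response of an ordered Ising magnet to a pulse opposing its order has been studied mainly by simulation and mean field theory. Misra and Chakrabarti [1] found a boundary in the strength–width plane beyond which the magnetization ends up reversed, and observed that relaxation slows down near it. In mean field theory the relaxation time diverges logarithmically [2, 3]. The nucleation estimate $h\sim1/\ln\Delta$ did not fit the data of [1], and this was attributed to the evolution after the pulse. Nucleation theory was later fitted to the simulated boundary in [4]. We know of no proof of these features for the lattice model.

Two related problems are understood rigorously. For a weak field that is never removed, Schonmann and Shlosman [5] showed that the metastable phase lives for a time $e^{(\lambda_c+o(1))/h}$; see [6] for finer results in boxes of side of order $1/h$. In zero field, Gheissari and Sly [8], extending the zero-temperature work [7], proved rapid convergence to the plus phase from a sufficiently biased random start. Neither result locates the boundary for pulses. The first says nothing about what follows the removal of the field. The second needs defects to be rare and microscopic, whereas a long weak pulse leaves behind droplets of size exponential in $1/h$.

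Here we establish the phase diagram, determine its weak-field form with the exact constant, and prove that the relaxation time diverges at the boundary. The main tool is a finite-size criterion. If at one large time $t$ a box of side of order $t$ has equilibrated with probability at least $1-(\ln t)^{-3}$, then the infinite system converges at a stretched exponential rate. Curing defects inside boxes with plus boundary is an idea taken from [8], whose induction works with failure probabilities smaller than any power of the scale. We also use the polynomial mixing theorem of Ganguly and Gheissari [9], the restricted ensemble of [5], and a change-of-measure argument in the manner of Chayes, Chayes, Fisher and Spencer [10].

## 2. Model and Method

We take spins $\sigma(x)=\pm1$ on $\mathbb Z^2$ at a fixed inverse temperature $\beta>\beta_c$, with Hamiltonian

$$H=-\sum_{\langle xy\rangle}\sigma(x)\sigma(y)-h_t\sum_x\sigma(x),\qquad h_t=\begin{cases}-h,&-\Delta<t\le0,\\ 0,&\text{otherwise.}\end{cases}\tag{1}$$

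Time is thus counted from the end of the pulse. Each site has a rate-one Poisson clock, and each ring carries an independent uniform mark $U\in[0,1]$. At a ring the spin at $x$ becomes $+1$ if $U\le\frac12[1+\tanh\beta(\sum_{y\sim x}\sigma(y)+h_t)]$, and $-1$ otherwise. All processes below use the same clocks and marks. This coupling is monotone in the initial state, the boundary condition and the field.

Distances are in the maximum norm. We write $\Lambda_r(x)$ for the box of radius $r$ about $x$, $\Lambda_r=\Lambda_r(0)$, and $F[r]$ for the $r$-neighbourhood of a set $F$. The pure phases are $\mu^\pm$, with magnetizations $\pm m^*$. The zero-field measure in $D$ with plus boundary is $\mu_D^+$. Positive constants $c,C$ depend only on $\beta$ unless stated otherwise. We use the following processes.

- $\Phi^D_{s,t}\xi$ is the zero-field evolution in $D$, with plus spins outside, from the state $\xi$ at time $s$.
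- $\eta^\pm_t$ are the stationary zero-field processes started from all $\pm1$ at time $-\infty$. Their laws are $\mu^\pm$. We put $\eta=\eta^+$ and write $\eta^D$ for its analogue in $D$, with law $\mu_D^+$.
- $\zeta_t^\pm$ are the zero-field processes started from all $\pm1$ at time $0$.
- $\sigma_t$ is the pulsed system. It equals $\eta_t$ for $t\le-\Delta$, and its magnetization is $m(t)=\mathbb E\,\sigma_t(0)$.

Contours are defined with the usual splitting rule [11]. Two sites are *linked* if they are nearest neighbours, or neighbours along the diagonal direction that the rule does not cut. A *cluster* is a maximal set of minus spins connected by links. Its *filling* $\bar G$ is the set of sites surrounded by its outer contour. Let $w$ be the surface free energy, in units of the temperature, of the Wulff shape of unit area, and put

$$\lambda_c=\frac{w^2}{24\beta m^*}.\tag{2}$$

### Known results

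**(K1)** The mixing time in a square with plus boundary is polynomial in its side [9, Theorem 1.1]. By monotonicity and submultiplicativity, there is therefore a $\kappa\ge1$ such that all trajectories of $\Phi^{\Lambda_n}$ coalesce within time $n^\kappa$ with probability at least $1-Ce^{-n}$.

**(K2)** In the random-cluster representation on a box of radius $r$, under any boundary condition, a dual-open path joins the centre to the boundary with probability at most $Ce^{-cr}$. This is [12, Theorem 1.2] applied to the dual model.

**(K3)** For each $\theta>0$, the $\mu^+$-probability that the origin belongs to a cluster whose filling has at least $v$ sites is at most $C_\theta e^{-(w-\theta)\sqrt v}$. This is the Wulff upper bound; see [14] and [5, Section 2].

**(K4)** Let $\lambda>\lambda_c$ and start from $\mu^+$ in the constant field $-h$. For every $A<\infty$, the magnetization at time $e^{\lambda/h}$ is within $O(e^{-A/h})$ of its equilibrium value in that field as $h\to0$ [5, Theorem 1(ii)]. The Hamiltonian of [5] is half of ours, which accounts for the 24 in (2).

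### Standard consequences

We often *strip* a finite domain $D$ with plus boundary down to a set $\Lambda$. This means removing from $D\cap\Lambda$ every cluster that meets $\Lambda^c$, together with all sites linked to it. The remaining set $D'$ is determined by the spins off $D'$, and its boundary is plus. Given those spins, the law in $D'$ is $\mu^+_{D'}$.

Contours consist of dual-open edges. Hence (K2) gives the first bound below for every finite $D$ (see also [13]), and stripping then gives the second:

$$\mu_D^+(\text{the cluster of }x\text{ has diameter}\ge r)\le Ce^{-cr},\qquad 0\le\mu^+_{\Lambda_r}(\sigma(0))-m^*\le Ce^{-cr}.\tag{3}$$

Tile the lattice by blocks of large side $\ell$. Call a block *crossed* if some contour comes within distance 1 of it and also reaches distance $\ell$ from it. Any $n$ blocks include $n/16$ whose $\ell$-neighbourhoods are disjoint. Applying (K2) to these in turn gives

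$$\mu_D^+(n\text{ given blocks are all crossed})\le e^{-c\ell n}.\tag{4}$$

Information travels at *finite speed*. Suppose two trajectories are equal, or ordered, on $\Lambda_r(x)$ and obey the same update rule there. They remain so at $x$ for a further time $t\le r/30$, unless $r$ clocks ring in succession along a path ending at $x$. This has probability at most $(4et/r)^r\le e^{-r}$.

Let $X\le Y$ be jointly stationary processes that obey the zero-field rule at $y$. By stationarity, a ring at $y$ leaves them unequal there with probability $\frac12\mathbb E[Y_0(y)-X_0(y)]$. Counting such rings gives

$$\mathbb P\big(X_s(y)\ne Y_s(y)\text{ for some }s\in[0,t]\big)\le(1+t)\,\mathbb E[Y_0(y)-X_0(y)].\tag{5}$$

In particular, by (3), if $Q\supset\Lambda_r(y)$ then

$$\mathbb P\big(\eta^Q_s(y)\ne\eta_s(y)\text{ for some }s\in[0,t]\big)\le C(1+t)e^{-cr}.\tag{6}$$

Comparing with the box of radius $\lfloor t^{1/\kappa}\rfloor$ and using (K1), we get for every $D\supset\Lambda_t(y)$, including $D=\mathbb Z^2$,

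$$\mathbb P\big((\Phi^D_{s-t,s}+)(y)\ne\eta_s(y)\big)\le C\exp(-ct^{1/\kappa}).\tag{7}$$

Put $\varepsilon_t=\exp(-t^{1/(2\kappa)})$. For large $t$ this dominates the errors in (7) and in the finite speed bound with $r\ge t$, even after summation over $O(t^2)$ sites.

## 3. Results

Let $\mathcal P^\pm$ be the set of pulses $(h,\Delta)\in(0,\infty)^2$ for which $|m(t)\mp m^*|\le t^{-3}$ for all large $t$. Thus $\mathcal P^+$ is the original phase and $\mathcal P^-$ is the reversed phase. The *critical set* $\mathcal C$ consists of all other pulses. By Theorem 2, any exponent larger than 2 would define the same sets.

**Theorem 1 (phase diagram).** *Let $\beta>\beta_c$.*

*(a) The sets $\mathcal P^\pm$ are open. There are a constant $\Delta_0>0$ and non-increasing functions with $\Delta_0\le\Delta_1(h)\le\Delta_2(h)<\infty$ such that*

$$\mathcal P^+=\{\Delta<\Delta_1(h)\},\qquad\mathcal P^-=\{\Delta>\Delta_2(h)\}.$$

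*In particular, there is a critical pulse of every strength.*

*(b)* $\displaystyle\lim_{h\to0}h\ln\Delta_1(h)=\lim_{h\to0}h\ln\Delta_2(h)=\lambda_c.$

We measure relaxation in two ways. For the infinite system, let

$$\tau=\sup\{t\ge1:\ m^*-|m(t)|>t^{-3}\}.$$

For a finite window, let $\tau_L$ be the infimum of the times $t\ge0$ such that, for one of the two signs, $\sigma_s=\eta_s^\pm$ on $\Lambda_L$ for all $s\ge t$.

**Theorem 2 (relaxation).** *Let $\beta>\beta_c$. There is an $\alpha=\alpha(\beta)>0$ such that the following hold.*

*(a) On $\mathcal P^\pm$ we have $|m(t)\mp m^*|\le e^{-t^\alpha}$ for large $t$. Moreover $\tau_L\le(\ln L)^C$ with probability tending to one as $L\to\infty$.*

*(b) On $\mathcal C$ we have $m^*-|m(t)|\ge ct^{-2}(\ln t)^{-3}$ for large $t$, so $\tau=\infty$. Moreover $\tau_L\ge L/(\ln L)^2$ with probability tending to one.*

*(c) For each compact set of pulses there are $c_1>0$ and $t_1<\infty$ such that a pulse in this set within distance $\delta$ of $\mathcal C$ satisfies*

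$$m^*-|m(t)|\ge c_1t^{-2}(\ln t)^{-6}\qquad\text{for }t_1\le t\le1/\delta.$$

*In particular $\tau\ge1/\delta$ for small $\delta$.*

### 3.1 Healing of isolated defects

For a finite set $F$, let $X^F$ be the zero-field trajectory started from $\eta_0$ with the spins of $F$ set to $-1$.

**Lemma 1.** *There is a constant $K$ with the following property. Let $b$ be a positive integer. Suppose that $F$ has diameter at most $b^2$, and that at most $b$ of its sites have a nearest neighbour outside $F$. Then with probability at least $1-Ce^{-b}$ the set $F$ heals: $X_t^F=\eta_t$ off $F[Kb]$ for all $t\ge0$, and everywhere for $t\ge b^{3\kappa}$.*

*Proof.* We may assume that $b$ is large. Put $s=b^{3\kappa}$. Let $W$ be the stationary process obtained from all plus at time $-\infty$ with $F$ frozen at $-1$. Its law is $\mu^+(\,\cdot\mid\sigma|_F=-1)$, and $W_t\le X^F_t\le\eta_t$.

Outside $F$, this conditioning has the same effect as conditioning on the event $A$ that the boundary sites of $F$ are minus. By finite energy, $\mu^+(A)\ge e^{-Cb}$. Let $y$ be at distance $r$ from $F$, and let $f$ be the conditional mean of $\sigma(y)$ given the spins off $\Lambda_{r-1}(y)$. By (3), $f\le m^*+Ce^{-cr}$, while $\mu^+(f)=m^*$. Therefore

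$$m^*-\mathbb E\,W_0(y)=\mu^+(m^*-f\mid A)\le Ce^{-cr}/\mu^+(A)\le Ce^{Cb-cr}.$$

Insert this in (5) and sum over all $y$ with $r>Kb$. For $K$ large we find that $X^F=\eta$ off $F[Kb]$ throughout $[0,s]$, except with probability $Ce^{-b}$.

Let $Q$ be a box of radius $b^3$ centred in $F$. By (6), $\eta^Q=\eta$ on $F[Kb+2]$ throughout $[0,s]$, except with probability $Ce^{-b}$. Define $Y_t$ to be $X_t^F$ on $F[Kb]$ and $\eta_t^Q$ elsewhere. On the two events just described, $Y$ agrees near each site with either $X^F$ or $\eta^Q$, so it is a trajectory of $\Phi^Q$. By (K1), $Y_s=\eta^Q_s$ except with probability $Ce^{-b}$. Then $X^F_s=\eta_s$ everywhere, and this equality persists. ∎

Healing can be superposed. Suppose that $F_1,F_2,\dots$ all heal and lie at mutual distances greater than $2Kb+2$. The process equal to $X^{F_i}$ on each $F_i[Kb]$ and to $\eta$ elsewhere obeys the update rule at every site. It is therefore $X^{\cup F_i}$, which consequently equals $\eta$ from time $b^{3\kappa}$ on.

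### 3.2 A finite-size criterion

Let $E_z^\pm$ be the event that $\sigma_t\ne\zeta_t^\pm$ somewhere in $\Lambda_t(z)$, and put $q^\pm(t)=\mathbb P(E_0^\pm)$. Since $\zeta^-\le\sigma\le\zeta^+$, (7) and its spin-flipped version give, for large $t$,

$$|m(t)\mp m^*|\le2q^\pm(t)+2\varepsilon_t,\qquad q^\pm(t)\le\tfrac12|\Lambda_t|\,(m^*\mp m(t))+\varepsilon_t.\tag{8}$$

For $t\ge\Delta$ these events are almost local. Define $\hat E_z^\pm$ like $E_z^\pm$, but run all processes in $\Lambda_{100t}(z)$ with plus boundary, and start the pulsed one from all plus at time $-\Delta-t$. By (7), it agrees with $\sigma$ on $\Lambda_{70t}(z)$ at time $-\Delta$ with high probability. Finite speed then gives, for large $t$,

$$\mathbb P(E_z^\pm\,\triangle\,\hat E_z^\pm)\le\varepsilon_t.\tag{9}$$

Events $\hat E_z^\pm$ at points more than $200t$ apart are independent.

**Proposition 2.** *There are $t_0$ and $\alpha_0>0$, depending only on $\beta$, with the following property. If $q^\pm(t)\le(\ln t)^{-3}$ for some $t\ge\max(t_0,\Delta)$, then $q^\pm(u)\le\exp(-u^{\alpha_0})$ for all large $u$.*

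*Proof.* We treat the plus sign and drop it from the notation. The argument uses only (9) and the zero-field dynamics after time $t$, so it applies equally to the minus sign. Put $a=7\kappa$. We claim that for large $t\ge\Delta$, integers $1\le n\le t$, and $u\ge t^a$,

$$q(u)\le Cu^2\Big\{\big[Cn^2(q(t)+\varepsilon_t)\big]^n+\varepsilon_t\Big\}.\tag{10}$$

Call a point $z$ of the grid $\lfloor t\rfloor\mathbb Z^2\cap\Lambda_{40u}$ *bad* if $\hat E_z$ occurs. Choose a maximal set $S$ of bad points at mutual distances greater than $200t$, and let $F=\bigcup_{z\in S}\Lambda_{201t}(z)$. By (9), except with probability $Cu^2\varepsilon_t$,

$$\sigma_t=\zeta_t^+\ge\eta_t\quad\text{on }\Lambda_{35u}\setminus F.\tag{11}$$

Put $b=\lceil2000\,nt\rceil$. Join two grid points when their distance is at most $2Kb+2+402t$. This graph has degree at most $Cn^2$, so it has at most $Cu^2(Cn^2)^n$ connected sets of at most $n$ points.

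If a component of $S$ has $n$ or more points, it contains a connected set of exactly $n$ bad points whose events are independent. The probability of this is bounded by the first term of (10).

Now take any connected set of fewer than $n$ grid points, and the union of the boxes $\Lambda_{201t}(z)$ about them. This union has at most $b$ boundary sites and diameter at most $Cn^2t\le b^2$. Apply Lemma 1, starting at time $t$, to all these deterministic sets. They all heal, except with probability $Cu^2(Cn^2)^ne^{-b}\le Cu^2e^{-t}$.

Off these exceptional events, $F$ is a union of sets that heal and lie more than $2Kb+2$ apart. By superposition, the trajectory started from $\eta_t$ with $F$ set to $-1$ rejoins $\eta$ by time $t+b^{3\kappa}\le u$. By (11), finite speed and (7), we get $\sigma_u\ge\eta_u=\zeta_u^+$ on $\Lambda_u$, except with a further probability $2\varepsilon_u$. This proves (10).

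Suppose $q(t)\le(\ln t)^{-3}$ and take $n=\lceil\ln t\rceil$. The $n$th power in (10) is at most $(C/\ln t)^{\ln t}$, which is smaller than any fixed power of $1/t$. If $t_0$ is large, it follows that $q(u)\le1/u$ for $t^a\le u\le t^{a^2}$.

Next, whenever $s\ge t$ and $q(s)\le1/s$, apply (10) at time $s$ with $n=\lfloor s^{1/3}\rfloor$. This gives $q(s^a)\le\exp(-s^c)\le s^{-a}$. Induction over the intervals $[t^{a^k},t^{a^{k+1}}]$ completes the proof. ∎

Combining the proposition with (8), we obtain

$$(h,\Delta)\in\mathcal P^\pm\iff q^\pm(t)\le(\ln t)^{-3}\ \text{ for some }t\ge\max(t_0,\Delta).\tag{12}$$

### 3.3 The relaxation time and the two phases

*Proof of Theorem 2(a).* The bound on $m(t)$ follows from (12), Proposition 2 and (8). At a large integer time $k$ we have $\sigma_k=\eta_k^\pm$ on $\Lambda_k(x)$, except with probability $q^\pm(k)+\varepsilon_k$. By finite speed, agreement at $x$ then lasts through $[k,k+1]$, except with probability $e^{-k}$. Sum these errors over $x\in\Lambda_L$ and $k\ge(\ln L)^C-1$, with $C$ large. ∎

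*Proof of Theorem 2(b).* By (12), $q^\pm(t)>(\ln t)^{-3}$ for both signs and all large $t$. The bound on $m(t)$ follows from (8).

Take $t=L/(\ln L)^2$. The window contains at least $c(\ln L)^4$ boxes $\Lambda_t(z)$ with centres more than $200t$ apart. For each sign, the events $\hat E_z^\pm$ are independent and have probability at least $\frac12(\ln L)^{-3}$. So at least one event of each sign occurs, with probability tending to one. By (9) and (7), $\sigma_t$ then differs in the window from both $\eta_t^+$ and $\eta_t^-$, up to an error tending to zero. ∎

*Proof of Theorem 2(c).* Consider two pulses in a compact set, at distance at most $\delta$, with laws $\mathbb P$ and $\mathbb P'$. In the definition of $\hat E_0^\pm$, the state before the pulse and the dynamics after it have the same law for both.

Rescale each pulse to unit duration. We obtain two Markov chains on the spins of $\Lambda_{100t}$. Their flip rates $r_x,r'_x$ are bounded below and satisfy $|r_x-r_x'|=O(\delta)$. The square of the likelihood ratio equals the likelihood ratio for the rates $r_x'^2/r_x$, multiplied by

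$$\exp\int_0^1\sum_x\frac{(r_x'-r_x)^2}{r_x}\,ds.$$

Its mean is therefore at most $e^{O(\delta^2t^2)}$. The Cauchy–Schwarz inequality gives

$$\mathbb P'(\hat E_0^\pm)^2\le e^{O(\delta^2t^2)}\,\mathbb P(\hat E_0^\pm).$$

Suppose that the primed pulse is not in $\mathcal P^\pm$. By (12) and (9), the left side is at least $\frac14(\ln t)^{-6}$ for $t\ge t_1$. Then (9) and (8) give, for the unprimed pulse,

$$m^*\mp m(t)\ge c_1t^{-2}(\ln t)^{-6}\qquad(t_1\le t\le1/\delta).\tag{13}$$

If the primed pulse is critical, this holds with both signs. ∎

*Proof of Theorem 1(a) and of the upper bound in 1(b).* A limit of pulses outside $\mathcal P^\pm$ satisfies (13) for all large $t$, so it also lies outside $\mathcal P^\pm$. Hence both sets are open. The process $\sigma_t$ is non-increasing in $h$ and in $\Delta$. By (12), $\mathcal P^+$ is therefore preserved by decreasing either parameter, and $\mathcal P^-$ by increasing either.

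We have $\sigma_0=\eta_0$ on $\Lambda_{31t}$ unless a clock in that box rings during the pulse. Hence $q^+(t)\le Ct^2\Delta+2\varepsilon_t$. Fixing a large $t$ and using (12), we see that all sufficiently short pulses lie in $\mathcal P^+$, uniformly in $h$.

Finally let $\lambda>\lambda_c$ and $\Delta=e^{\lambda/h}$. Let $\xi$ be the stationary process in the constant field $-h$. Then $\xi_0\le\sigma_0$ and $\xi_0\le\eta_0^-$. By (K4), $\mathbb P(\sigma_0(x)\ne\xi_0(x))=O(\Delta^{-3})$. So $\sigma_0\le\eta_0^-$ on $\Lambda_{31\Delta}$, except with probability $O(1/\Delta)$. Finite speed and (7) give $q^-(\Delta)=O(1/\Delta)$.

By (12) this pulse is in $\mathcal P^-$ for small $h$. Thus $\limsup_{h\to0} h\ln\Delta_2\le\lambda_c$, and monotonicity makes $\Delta_2$ finite for every $h$. ∎

It remains to show that the system recovers from a pulse of width $e^{\lambda/h}$ when $\lambda<\lambda_c$.

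### 3.4 Subcritical droplets

From now on $h$ is small. Define the critical area $N$ by

$$2\beta m^*h\sqrt N=\frac w2,\qquad\text{so that}\qquad\frac w2\sqrt N=\frac{3\lambda_c}h.\tag{14}$$

Let $\mathcal R$ be the increasing event that every cluster has a filling of at most $N$ sites. For a finite set $D$, put

$$M=\sum_{x\in D}\sigma(x),\qquad Z_D(g)=\mu_D^+\big(e^{-\beta gM}1_{\mathcal R}\big).$$

Let $\nu_{D,g}$ be the measure with density $e^{-\beta gM}1_{\mathcal R}/Z_D(g)$ with respect to $\mu_D^+$. Since $\mathcal R$ constrains each cluster separately, stripping turns $\nu_{D,g}$ into $\nu_{D',g}$.

If $|D|\le h^{-3}$, then $\mu_D^+(\mathcal R^c)\le e^{-c/h}$ by (3). Jensen's inequality under $\mu_D^+(\,\cdot\mid\mathcal R)$ then gives, for $0\le g\le3h/2$,

$$Z_D(g)\ge c\,\exp\big(-\beta g\,\mu_D^+(M)\big).\tag{15}$$

Part (ii) of the next lemma is a form of the bottleneck estimate of [5]. We include a proof because we also need part (i), uniformly in the domain and the field. We write $\sigma^x$ for $\sigma$ flipped at $x$.

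**Lemma 3.** *The following hold uniformly in $x$ and in finite sets $D$ whose complement is connected by links.*

*(i) For $0\le g\le3h/2$ and $r\ge h^{-1/4}$, the $\nu_{D,g}$-probability that $x$ belongs to a cluster of diameter at least $r$ is at most $e^{-cr}$.*

*(ii)* $\nu_{D,h}(\sigma^x\notin\mathcal R)\le\exp[-(3\lambda_c-o(1))/h]$.

*Proof.* Fix a small $\theta>0$ and use blocks of side $\ell=\lceil h^{-1/8}\rceil$. Let $x_1,\dots,x_k$, with $k\le6$, be sites linked to $x$. Suppose that they belong to distinct clusters $G_i$ with $x\notin\bar G_i$, and put $v_i=|\bar G_i|\le N$.

Let $\Lambda$ be the union of the blocks that meet $\{x\}\cup\bigcup_i\bar G_i$. Let $\mathcal B$ be the family of blocks that contain $x$, or contain a site of some $\bar G_i$ linked to the complement of $\bar G_i$. Put $n=|\mathcal B|$.

The family $\mathcal B$ is connected through sides and corners. Each of the at most $8n$ components of the remaining blocks is either inside $\Lambda$ or disjoint from it. So for given $n$ there are at most $C^n$ pairs $(\mathcal B,\Lambda)$. Also $|\Lambda|\le\sum v_i+n\ell^2$ and $|\Lambda|\le(6N+1)\ell^2\le h^{-3}$.

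Let $A$ be the event that all these data take prescribed values. Let $A^*\subset A$ require in addition that the filling of $\{x\}\cup\bigcup_iG_i$ has more than $N$ sites.

*Removing the field.* Strip $D$ down to $\Lambda$. On $A$, each $\bar G_i$ lies in $D\cap\Lambda$ and is not linked to any removed cluster, so it lies in $D'$. It therefore suffices to bound $\nu_{D',g}(A)$ for those $D'$ that are compatible with $A$.

A site of $D'$ whose block is neither in $\mathcal B$ nor adjacent to it has its whole $\ell$-box inside some $\bar G_i$. By (3),

$$\mu^+_{D'}(M)\le(m^*+o(1))|D'|+Cn\ell^2.$$

Let $m_{\rm eq}(g)$ be the infinite-volume magnetization in a field $g>0$. It decreases to $m^*$ as $g\downarrow0$. By the FKG inequality, the logarithmic derivative of $\mu^+_{D'}(e^{-\beta gM})$ in $g$ is at most $\beta m_{\rm eq}(g)|D'|$. Hölder's inequality thus gives

$$\mu^+_{D'}\big(e^{-\beta gM}1_A\big)\le\mu^+_{D'}(A)^{1-\theta}\exp\big(\beta g\,m_{\rm eq}(g/\theta)\,|D'|\big).$$

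Dividing by (15), we obtain for small $h$

$$\nu_{D',g}(A)\le C\,\mu^+_{D'}(A)^{1-\theta}\exp\Big(\beta g(2m^*+\theta)\sum_iv_i+Chn\ell^2\Big).\tag{16}$$

The same holds for $A^*$.

*Zero-field bounds.* All but at most 25 blocks of $\mathcal B$ are crossed, because each outer contour passes next to $x$. By (4),

$$\mu^+_{D'}(A)\le e^{-c\ell(n-25)}.\tag{17}$$

Next reveal the $G_i$ one at a time. Each step leaves a domain with plus boundary, and having a large filling is a decreasing event. The FKG inequality and (K3) therefore give

$$\mu^+_{D'}(A)\le C_\theta e^{-(w-\theta)Y},\qquad Y=\sum_i\sqrt{v_i}.\tag{18}$$

The event $A^*$ implies the decreasing event that setting $\sigma(x)=-1$ puts $x$ in a cluster with filling larger than $N$. By FKG, finite energy and (K3), the bound (18) holds for $A^*$ with $Y=\max(\sum_i\sqrt{v_i},\sqrt N)$.

*Summation.* In (16), use (17) to the power $\theta$ and (18) to the power $1-2\theta$. By (14) and $v_i\le N$,

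$$2\beta m^*h\sum_iv_i\le\frac w2\sum_i\sqrt{v_i}\le\frac w2\,Y.$$

Since $\ell\to\infty$ and $h\ell\to0$, the factors $C^n$ and $e^{Chn\ell^2}$ are absorbed by (17). After summing over $(\mathcal B,\Lambda)$ with $n$ fixed, the probability is at most

$$\exp\Big(C\ell-c\theta\ell n-\Big(w-\frac{wg}{2h}-C\theta\Big)Y\Big).\tag{19}$$

For (i), take $k=1$ and fix $\theta$ small. The coefficient of $Y$ is then at least $w/8$, so we may sum over $v_1$. A cluster of diameter $d$ has $n\ge d/\ell$. Hence the probability that $x$ lies outside the filling of such a cluster and is linked to it is at most $e^{C\ell-cd}$. A cluster of diameter $d$ through a given site has such a point $x$ within distance $d+1$ of that site. Summing over these points and over $d\ge r\gg\ell$ proves (i).

For (ii), suppose that $\sigma\in\mathcal R$ and $\sigma^x\notin\mathcal R$. Then $\sigma(x)=+1$. No cluster linked to $x$ surrounds $x$, since otherwise the new cluster would lie within the old filling. So some $A^*$ occurs, the $G_i$ being all the clusters linked to $x$. Sum (19), with $g=h$ and $Y\ge\sqrt N$, over $n$ and the at most $CN^6$ choices of the $x_i$ and $v_i$. The result is at most $\exp[-(w/2-C\theta)\sqrt N+o(1/h)]$. Now use (14) and let $\theta\to0$. ∎

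### 3.5 Recovery after a weak pulse

Fix $0<\lambda<\lambda_c$. Put $\Delta=e^{\lambda/h}$, $V=\Lambda_{200\Delta}$ and $R=\lceil B/h\rceil$, where $B>3\lambda$ is a large constant. Given an initial state $\xi$, call $x$ *stable* if

$$\big(\Phi_{0,t}^{\Lambda_{R-1}(x)}\xi\big)(x)=\big(\Phi_{0,t}^{\Lambda_{R+1}(x)}\xi\big)(x)\qquad\text{for all }0\le t\le R^\kappa.$$

**Lemma 4.** *Let $\xi$ have law $\nu_{V,h}$ and be independent of the clocks and marks after time 0. If $B$ is large and then $h$ is small, each $x\in\Lambda_{100\Delta}$ is unstable with probability at most $\Delta^{-3}$.*

*Proof.* Let $f(\xi)$ be the conditional probability that $x$ is unstable. It depends only on the spins in $\Lambda_{R+1}(x)$. For $\xi=\eta_0$, both trajectories lie between $\eta$ and $\eta^{\Lambda_{R-1}(x)}$. Hence $\mu^+(f)\le Ce^{-cR}$ by (6).

Strip $V$ down to $\Lambda_{3R}(x)$ and call the result $D$. Its complement is connected by links. By Lemma 3(i), $D\supset\Lambda_{2R}(x)$ except with probability $Ce^{-cR}$. For such $D$, a monotone coupling with $\mu^+$ and (3) give $\mu_D^+(f)\le Ce^{-cR}$. By Hölder's inequality,

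$$\nu_{D,h}(f)\le\mu_D^+(f)^{1/3}\,\frac{Z_D(3h/2)^{2/3}}{Z_D(h)}.\tag{20}$$

We show that the ratio is at most $e^{o(1/h)}$. Take $y\in D$ and $0\le g\le3h/2$. Under $\nu_{D,g}$, strip $D$ down to the box of radius $h^{-1/3}$ about $y$. By Lemma 3(i), the remaining set $D'$ contains $y$ with probability $1-o(1)$.

In $D'$ the constraint $\mathcal R$ is void. The field changes probabilities only by a factor $1+o(1)$, since $h|D'|=O(h^{1/3})$. Also $\mu^+_{D'}(\sigma(y))\ge\mu_D^+(\sigma(y))$. Hence

$$\nu_{D,g}(M)\ge\mu_D^+(M)-o(|D|),$$

uniformly in $g$ and $D$. Since $Z_D(0)\le1$, it follows that

$$\ln Z_D(3h/2)\le-\beta\int_0^{3h/2}\nu_{D,g}(M)\,dg\le-\tfrac32\beta h\,\mu_D^+(M)+o(h|D|).$$

Together with (15) and $|D|\le CB^2/h^2$, this proves the bound on the ratio.

The probability of instability is thus at most $\exp[-(cB-o(1))/h]$, with $c$ independent of $B$. Choose $B$ with $cB>3\lambda$. ∎

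*Proof of the lower bound in Theorem 1(b).* Run the dynamics in $V$ during $[-2\Delta,0]$, with plus boundary and field $-h$, suppressing every flip that would leave $\mathcal R$. Start it from an independent sample of its reversible measure $\nu_{V,h}$, and let $\xi$ be its state at time $0$. Then $\xi$ satisfies the hypothesis of Lemma 4.

By stationarity and Lemma 3(ii), the expected number of suppressed flips is at most

$$C\Delta^3e^{-(3\lambda_c-o(1))/h}\le e^{-c'/h},$$

where $c'>0$ depends on $\lambda$. Each event used below also fails with probability at most $e^{-c'/h}$, after decreasing $c'$ if necessary.

If no flip is suppressed, this process lies below $\Phi^V_{-2\Delta,-\Delta}+$ at time $-\Delta$. By (7), the latter equals $\sigma_{-\Delta}$ on $\Lambda_{150\Delta}$. Finite speed gives $\xi\le\sigma_0$ on $\Lambda_{100\Delta}$.

By Lemma 4, all sites of $\Lambda_{100\Delta}$ are stable. For $0\le t\le s=R^\kappa$, define

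$$Y_t(y)=\big(\Phi^{\Lambda_R(y)}_{0,t}\xi\big)(y).$$

If $z$ is a neighbour of $y$, then $\Lambda_{R-1}(z)\subset\Lambda_R(y)\subset\Lambda_{R+1}(z)$. When $z$ is stable, monotonicity therefore gives $(\Phi_{0,t}^{\Lambda_R(y)}\xi)(z)=Y_t(z)$. Hence $Y$ obeys the zero-field update rule at every site of $\Lambda_{99\Delta}$.

Since $Y_0=\xi$ and $s\le\Delta$, finite speed gives $\sigma_s\ge Y_s$ on $\Lambda_{50\Delta}$. By (K1) and $B>3\lambda$, throughout this box

$$Y_s(y)=\eta_s^{\Lambda_R(y)}(y)\ge\eta_s(y).$$

One more use of finite speed and (7) yields $\sigma_\Delta\ge\eta_\Delta=\zeta^+_\Delta$ on $\Lambda_\Delta$. Consequently

$$q^+(\Delta)\le Ce^{-c'/h}\le(\ln\Delta)^{-3}$$

for small $h$, and the pulse is in $\mathcal P^+$ by (12). As $\lambda<\lambda_c$ was arbitrary, $\liminf_{h\to0}h\ln\Delta_1\ge\lambda_c$. ∎

## 4. Discussions

The spin-reversal transition observed in [1] survives in the infinite lattice at every subcritical temperature. Each phase is stable under small changes of the pulse, and pulses shorter than $\Delta_0$ cannot reverse the order however strong they are. Theorem 2 also shows a gap in the possible behaviour. After any pulse, the magnetization either converges at a stretched exponential rate, or stays at least of order $t^{-2}(\ln t)^{-3}$ away from both equilibrium values. The bound $\tau\ge1/\delta$ contrasts with the logarithmic divergence of mean field theory [2, 3].

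Theorem 1(b) settles the comparison with nucleation theory in weak fields, where the boundary is

$$h=\frac{w^2}{24\beta m^*}\,\frac{1+o(1)}{\ln\Delta}.$$

The constant has the meaning it has in [5]. Critical droplets appear at a rate of about $e^{-3\lambda_c/h}$ per site, and the space-time region that can affect a given spin during the pulse has volume of order $\Delta^3$. What is added here is that the evolution after the pulse does not change this constant. A shorter pulse does create supercritical droplets, some exponentially large, but the zero-field dynamics removes them all. The departure from the $1/\ln\Delta$ law seen in [1] therefore cannot persist as $h\to0$ in the infinite system.

Two questions remain. First, we have shown only that $\ln\Delta_2(h)/\ln\Delta_1(h)\to1$, and not that $\Delta_1(h)=\Delta_2(h)$. At zero temperature, an infinitely strong pulse leaves independent spins with plus density $e^{-\Delta}$. Equality is thus the counterpart of the open conjecture that any initial bias decides the final phase [7, 8]. Second, the exponents in Theorem 2 come from a linear bound on the spread of information, and we do not claim that they are sharp. In particular, we have not excluded a slow convergence to a pure phase at some critical pulses.
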